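\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbf{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rel}{\operatorname{Rel}}

\begin{document}

\title{Prescribing more than two sevenths of the coefficients of an irreducible polynomial over any finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p$ there is $\delta>0$ such that, over any finite field of characteristic $p$ and for all large $n$, one can prescribe $(2/7+\delta)n$ coefficients of a monic irreducible polynomial of degree $n$. The positions and values are arbitrary, except that the constant term must be nonzero. Ha obtained the proportions $1/4-\epsilon$ for $q\ge16$, $1/5$ for $q\geq5$, and $1/10$ in general. The proof combines a lower bound sieve with a new bilinear estimate.
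\end{abstract}

\section{Introduction and Statement of Result}

Let $\F_q$ be a finite field of characteristic $p$. Given $\I\subseteq\{0,\dots,n-1\}$ and $a_i\in\F_q$ for $i\in\I$, let $\mathscr S$ be the set of monic polynomials of degree $n$ in which $T^i$ has coefficient $a_i$ for every $i\in\I$. We always assume $a_0\ne0$ if $0\in\I$. Let $N$ be the number of irreducible members of $\mathscr S$. The problem is to decide how large $|\I|$ can be if $N$ is to be positive for all positions and values.

The case $|\I|=1$ is a conjecture of Hansen and Mullen \cite{HM}, proved by Wan \cite{Wan} and by Ham and Mullen \cite{HamM}. Pollack \cite{Po} reached $(1-\epsilon)\sqrt n$. Ha \cite{Ha}, adapting Bourgain's work \cite{Bo} on the digits of primes, reached a positive proportion. For large $n$, Ha's theorem allows $n/4-\log_qn-1$ coefficients if $q\ge16$, $n/5$ if $q\ge5$, and $n/10$ for every $q$. We know of no later improvement in the literature; see \cite{AL} for a recent account and \cite{Mo} for a variant. More is known for special positions. For instance, Garefalakis \cite{Ga} allows about $n/3$ consecutive zero coefficients.

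The proportion $1/4$ is the limit of an argument that applies the bound $q^{3n/4}$ for exponential sums over irreducibles to one frequency at a time. We pass this limit over every finite field.

\begin{thm}\label{main}
For every prime $p$ there are $\delta>0$ and $n_0$ with the following property. If $q$ is a power of $p$, $n\ge n_0$ and $|\I|\le(2/7+\delta)n$, then
\[
N\ge\frac{q^{n-|\I|}}{100\,n}.
\]
\end{thm}

\begin{cor}
Over any finite field and for all large $n$, any $\lceil 2n/7\rceil$ coefficients of a monic irreducible polynomial of degree $n$ can be prescribed, provided that the constant term is not set to $0$.
\end{cor}

In Ha's range, the easier part of the argument identifies the main term and gives a power saving for fixed $q$.

\begin{thm}\label{asym}
Let $\epsilon>0$, $0\in\I$ and $|\I|\le(1/4-\epsilon)n$. For large $n$,
\[
N=\bigl(\mathfrak S+O(q^{-cn})\bigr)\frac{q^{n-|\I|}}{n},
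\]
where $\mathfrak S\ge1/25$ is defined in \eqref{sing}. The constants, including $c>0$, depend only on $\epsilon$ and $p$.
\end{thm}

No proportion above $1/2$ is possible. Indeed, let $n$ be even and let $h$ be monic of degree $n/2$ with $h(0)=(-1)^{n/2}$. Then $h(T^2)$ is reducible: if $h$ is irreducible, its roots have norm $1$ and so are squares in $\F_{q^{n/2}}$. One expects every proportion below $1/2$ to be allowed. We do not prove this, and our $\delta$ is small and is not computed.

The main step is a bilinear estimate in which one factor has degree between about $n/3$ and $3n/7$. Large groups of frequencies with a common denominator are treated together by Weil's theorem. For the other frequencies we apply the Cauchy--Schwarz inequality and count pairs. Pairs joined by a single short relation are counted in Lemma \ref{short}. Pairs with a common denominator are counted in Lemma \ref{pairs}, which suffices below $2/7$, and in Lemma \ref{rigid}, which goes beyond.

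The use of Harman's sieve \cite{Har} with a lattice analysis of pairs of frequencies goes back to Maynard's work \cite{May} on restricted digits. Our minorant for the irreducibles is built by the method of Ford and Maynard \cite{FM}.

\subsection{Notation}

We write $\M_d$ for the monic polynomials of degree $d$ and $R_d$ for all polynomials of degree at most $d$. A \emph{prime} is a monic irreducible. We use the usual norm and additive character $\e(\cdot)$ on $\F_q((1/T))$, and put $\langle h\rangle=q^{-n}\sum_{f\in\M_n}h(f)$ and $t^+=\max(t,0)$. A \emph{type function} is a function of a monic $f$ that depends only on the multiset $\{(\deg P,k):P^k\,\|\,f\}$.

The absolute constant $0<\eta<10^{-3}$ is fixed in Section 4. We take $\delta$ small in terms of $\eta$ and $p$, and then $n$ large. Put
\[
r=(2/7+\delta)n,\qquad \kappa=(3/7-3\delta)n .
\]
We write $X\lessapprox Y$ for $X\le q^{o(n)}Y$. We write $X\lesssim Y$ for $X\le q^{O(\delta n)}Y$, with an implied constant depending only on $p$. A quantity is \emph{negligible} if it is $O(q^{-cn})$ for some $c>0$. All estimates are uniform in the power $q$ of $p$, in $\I$ and in the $a_i$. For $f\neq0$ of degree $O(n)$, the number of divisors of $f$ and the ratio $|f|/\phi(f)$ are $\lessapprox1$. By Rankin's trick, so is the number of products of primes dividing $f$ that have degree at most $n$.

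Until the last paragraph of the paper we assume $0\in\I$ and $|\I|\le r$. Positions in $\I$ are \emph{prescribed}, and the other positions in $[0,n)$ are \emph{free}.

A \emph{word} $\alpha=(\alpha_0,\dots,\alpha_{\ell-1})\in\F_q^\ell$ is identified with $\sum\alpha_iT^{-i-1}$. We always have $\ell\le n$. For $u=\sum u_tT^t\in R_m$ with $m\le\ell$, define the word $u\circ\alpha$ of length $\ell-m$ by
\[
(u\circ\alpha)_i=\sum_tu_t\alpha_{i+t}.
\]
The index $m$ is part of the data, even if $\deg u<m$. Put $F_u=\{\alpha:u\circ\alpha=0\}$. We call $u\in\M_m$ \emph{regular} if $u(0)\ne0$. In that case a word in $F_u$ is determined by any $m$ consecutive entries. For a rational function $\beta$ with $|\beta|<1$, let $[\beta]$ be the word of its first $n$ digits. For $\ell=n$ and $a\in\M_m$ we have $F_a=\{[b/a]:\deg b<m\}$.

Let $W\subseteq\F_q^n$ be the space of words supported on $\I$. For an interval $J$, let $W_J$ be the space of their restrictions to $J$. Fix $f_0\in\mathscr S$. Then
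\[
q^{|\I|}1_{\mathscr S}(f)=\sum_{\alpha\in W}\e(\alpha(f-f_0))\qquad(f\in\M_n).
\]
Let $\mathcal B$ be the set of reduced fractions $\beta=b/g$ with $|\beta|<1$, $g$ regular and $[\beta]\in W$. Let $\mathcal B_0$ be the subset on which $\deg g\le\eta n$, and put $W_0=\{[c/T+\beta]:c\in\F_q,\ \beta\in\mathcal B_0\}$. We define
\[
\nu(f)=\sum_{\alpha\in W_0}\e(\alpha(f-f_0)),\qquad w=q^{|\I|}1_{\mathscr S}-\nu .
\]
Both functions are real and vanish unless $f(0)=a_0$. Finally,
\begin{equation}\label{sing}
\mathfrak S=\frac q{q-1}\sum_{b/g\in\mathcal B_0}\frac{\mu(g)}{\phi(g)}\,\e(-bf_0/g).
\end{equation}

\section{Preliminaries}

For words $\alpha,\alpha'$ of length $\ell$, put
\begin{align*}
U_D(\alpha)&=\{\Delta\in R_D:\Delta\circ\alpha=0\},\\
\Rel_m(\alpha,\alpha')&=\{(u,u')\in R_m^2:u\circ\alpha=u'\circ\alpha'\}.
\end{align*}
We call their nonzero elements \emph{annihilators} and \emph{relations}.

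\begin{lem}[Rational Approximation]\label{lattice}
Let $0\le D,m\le\ell$.
\begin{enumerate}
\item There are $0\le d_1\le d_2$ with sum $\ell+1$, and $g_i\in R_{d_i}$, depending only on $\alpha$, such that $U_D(\alpha)=g_1R_{D-d_1}\oplus g_2R_{D-d_2}$.
\item There are $0\le m_1\le m_2\le m_3$ with sum $\ell+1$, depending only on $(\alpha,\alpha')$, such that $\dim\Rel_m=\sum_i(m+1-m_i)^+$. If $m_1\le m<m_2$, then $\Rel_m$ consists of the $R_{m-m_1}$-multiples of one element of $\Rel_{m_1}$.
\item The two words have a common annihilator in $R_{m_1+m_2}$, and for $D<\ell$,
\begin{equation}\label{inter}
\dim\bigl(U_D(\alpha)\cap U_D(\alpha')\bigr)=\sum_i(m_i+D-\ell)^+ .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The vectors $(u,u',T^{\ell+1}(u\alpha-u'\alpha'-v))$, with $u,u',v\in\F_q[T]$, form a lattice of determinant $q^{\ell+1}$. Its vectors of norm at most $q^m$ correspond bijectively to $\Rel_m$. By Mahler \cite{Mah}, it has a basis $e_1,e_2,e_3$ with $|e_i|=q^{m_i}$, $\sum m_i=\ell+1$ and $|\sum c_ie_i|=\max|c_i||e_i|$. This gives (2), and (1) is the same argument in rank two.

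Let $e_i$ begin with $(u_i,u_i')$. Then $\Delta=u_1u_2'-u_2u_1'\in R_{m_1+m_2}$ kills both words. If $\Delta=0$, one of $u_2e_1-u_1e_2$ and $u_2'e_1-u_1'e_2$ is a nonzero vector $(0,0,T^{\ell+1}v)$ of norm at most $q^{m_1+m_2}\le q^\ell$, which is impossible.

The transpose of the map $\Delta\mapsto(\Delta\circ\alpha,-\Delta\circ\alpha')$ on $R_D$ has kernel $\Rel_{\ell-D-1}$. Hence the left side of \eqref{inter} is $D+1-2(\ell-D)+\sum(\ell-D-m_i)^+$, which equals the right side.
\end{proof}

Recall that the Hayes class \cite{Hay} of a monic $f$ modulo $(l,\Delta)$ consists of $f\bmod\Delta$ and the $l$ coefficients after the leading one. The next lemma is a form of \cite[Theorem 1.6]{Go}. We include a short proof.

\begin{lem}[Character Sums]\label{char}
Let $\chi$ be a nontrivial Hayes character with $l+\deg\Delta\le n+1$, and let $y$ be a type function with $|y|\le1$. Then $|\sum_{b\in\M_m}y(b)\chi(b)|\lessapprox q^{m/2}$ for $m\le n$.
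\end{lem}

\begin{proof}
Fix $0<\theta<1$. By Weil's theorem,
\[
\Bigl|\sum_{\deg P=d}\chi(P)\Bigr|\le\min\bigl(q^d,(n+3)q^{d/2}\bigr)\le(n+3)^{1-\theta}q^{(1+\theta)d/2}.
\]
Let $|t_{d,k}|=1$ and $|z|=q^{-1/2-\theta}$. Since $|1+\zeta|\le\exp(\Re\zeta+|\zeta|^2/2)$, we get
\[
\Bigl|\prod_{\deg P\le n}\Bigl(1+\sum_{k=1}^nt_{\deg P,k}\,\chi(P)^kz^{k\deg P}\Bigr)\Bigr|\le\exp\bigl(O_\theta(n^{1-\theta})\bigr).
\]
The sum of $\chi(b)z^m$ over the $b\in\M_m$ of one type is the coefficient of a monomial in the $t_{d,k}$, so it obeys the same bound. There are $e^{o(n)}$ types, and $\theta$ is arbitrary.
\end{proof}

We also use the following theorem of Fox and Lov\'asz \cite{FL}.

\begin{lem}[Triangle Removal]\label{removal}
There is $C_p>0$ with the following property. Let $V$ be a finite $\F_p$-vector space, and suppose $x_i+y_i+z_i=0$ in $V$ for $1\le i\le\theta|V|$. Suppose the $x_i$ are distinct, as are the $y_i$ and the $z_i$. Then $x_i+y_j+z_k=0$ has $\gg_p\theta^{C_p}|V|^2$ solutions $(i,j,k)$.
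\end{lem}

\subsection{Analysis on $W$}

The first lemma is a version of the covering argument of Bourgain and Ha. Let $B(d)$ be the number of $b/g\in\mathcal B$ with $\deg g\le d$.

\begin{lem}[Covering Lemma]\label{cover}
We have $B(d)\le q^{9d/10}$ for $d\le3n/5$. For $1\le d\le\eta n$ we have $B(d)\le q^k$ with an integer $k<7d/12$; in particular $|\nu|\le|W_0|\le q^{1+7\eta n/12}$. Moreover, the polynomials with a factor $h^2$, $\deg h\ge n/126$, contribute negligibly to $\langle q^{|\I|}1_{\mathscr S}+|\nu|\rangle$.
\end{lem}

\begin{proof}
Let $2d\le n$, and let $k$ be the least number of prescribed positions in an interval of length $2d$. Then $k\le r/\lfloor n/2d\rfloor$. This is less than $7d/12$ if $d\le\eta n$, and at most $3rd/n\le9d/10$ if $4d\le n$. If $4d>n$, the first and last intervals give
\[
k\le\min\Bigl(r,\frac{r+4d-n}2\Bigr)\le\frac59r+\frac49\cdot\frac{r+4d-n}2=\frac{8d+7\delta n}9\le\frac{9d}{10}.
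\]
Two fractions counted by $B(d)$ that agree in $2d$ consecutive digits are equal, since their difference has a regular denominator of degree at most $2d$. So $B(d)\le q^k$. For $n/2<d\le3n/5$ the first $2d$ digits give $B(d)\le q^{r+2d-n}\le q^{9d/10}$.

Let $h\in\M_d$ be regular. A multiple of $h^2$ is determined by its coefficients outside an interval of length $2d$. Hence $\mathscr S$ contains at most $q^{n-|\I|-11d/10}$ multiples of $h^2$. The last claim follows by summing over $h$ and using the bound for $|\nu|$.
\end{proof}

\begin{lem}\label{divisor}
If $Z\subseteq\F_q^\ell$ is a subspace of codimension at least $m$, then $\sum_{0\ne u\in R_m}|Z\cap F_u|\lessapprox q^m$.
\end{lem}

\begin{proof}
Let $V=Z^\perp\subseteq R_{\ell-1}$. Since $F_u^\perp=uR_{\ell-m-1}$, we have
\[
|Z\cap F_u|=q^m\,|V\cap uR_{\ell-m-1}|/|V|.
\]
By the divisor bound, $\sum_u|V\cap uR_{\ell-m-1}|\lessapprox q^m+|V|\le2|V|$.
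\end{proof}

The \emph{excess} of an interval $J$ is the maximum, over subintervals $J'\subseteq J$, of the number of prescribed positions minus the number of free positions in $J\setminus J'$. The \emph{height} of $(a,a')\in\M_M^2$ is $M-\deg\gcd(a,a')$.

\begin{lem}[Short Relations]\label{short}
Let $J$ be an interval with $s$ prescribed positions and excess $X$, and suppose $0\le H\le M\le|J|-2s$. Let $J_0\subseteq J$ be an interval with $L$ prescribed positions and at least $H$ free positions. Call a regular $a\in\M_M$ \emph{admissible} if each monic divisor of $a$ of degree at most $H$ kills at most $q^{\eta n}$ words of $W_{J_0}$.

Then the number of regular $a\in\M_M$ that are not admissible is $\lessapprox q^{M-\eta n}$. The number of solutions of $a\circ\alpha=a'\circ\alpha'$, with $\alpha,\alpha'\in W_J$ and $(a,a')$ a pair of admissible polynomials of height at most $H$, is
\[
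\lessapprox q^{M+\eta n}\bigl(q^{s+X/2}+q^{H+L+X}\bigr).
\]
\end{lem}

\begin{proof}
By Lemma \ref{divisor}, there are $\lessapprox q^{m-\eta n}$ forbidden divisors of each degree $m\le H$. This gives the first claim.

Write $(a,a')=g(u,u')$ with $u,u'\in\M_m$ coprime, and put
\[
K(u,u')=\{(\alpha,\alpha')\in W_J^2:u\circ\alpha=u'\circ\alpha'\}.
\]
The equation says that $g$ kills $u\circ\alpha-u'\circ\alpha'$. This word lies in the space $u\circ W_J+u'\circ W_J$, whose codimension is at least $|J|-m-2s\ge M-m$. By Lemma \ref{divisor}, the number of solutions with given $(u,u')$ is $\lessapprox q^{M-m}|K(u,u')|$. It therefore suffices to prove
\begin{equation}\label{Ksum}
\sum_{u,u'}|K(u,u')|\lessapprox q^{\eta n}\bigl(q^{s+m+X/2}+q^{2m+L+X}\bigr),
\end{equation}
where $u,u'$ are coprime divisors of admissible polynomials.

Put $t=\min(s-L,\,m+\lceil X/2\rceil)$. Choose an interval $J_1$ with $J_0\subseteq J_1\subseteq J$ that omits exactly $t$ of the prescribed positions of $J$. Consider the restriction of $K(u,u')$ to $J_1$. A word of $W_{J_1}$ killed by $u$ is determined by its restriction to $J_0$, so there are at most $q^{\eta n}$ such words. The image therefore has size at most $q^{s-t+\eta n}$. Let $K_0(u,u')$ be the kernel.

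A pair $(\alpha,\alpha')$ vanishing on $J_1$ has a left part and a right part. Let $k$ and $l$ be least such that these parts lie in the first $k$ and the last $l$ positions of $J$. There are at most $\min(q^{2t},q^{k+l+X})$ pairs with given $k$ and $l$. Since $|J_1|\ge m$, the equation $u\circ\alpha=u'\circ\alpha'$ holds for the two parts separately.

Number the positions of $J$ from $0$. The equation for the left part reads
\[
u\xi\equiv u'\xi'\pmod{T^k},\qquad\xi=\sum_{j<k}\alpha_{k-1-j}T^j,\quad\xi'=\sum_{j<k}\alpha'_{k-1-j}T^j .
\]
If $k>0$, minimality shows that one of $\xi,\xi'$ is prime to $T$. So the pair determines $u/u'$ modulo $T^k$. Symmetrically, it determines the first $l$ terms of the expansion of $u/u'$ in powers of $1/T$.

If two fractions $u_1/u_1'$ and $u_2/u_2'$ agree to $k'$ terms at $0$ and to $l$ terms at infinity, then $u_1u_2'-u_2u_1'$ is a multiple of $T^{k'}$ of degree at most $2m-l$. It vanishes if $k'+l>2m$. Hence each pair lies in $K_0(u,u')$ for at most $\max(1,q^{2m+1-k-l})$ coprime $(u,u')$. It follows that $\sum|K_0(u,u')|\lessapprox q^{2t}+q^{2m+X}$. Multiplying by $q^{s-t+\eta n}$ gives \eqref{Ksum}.
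\end{proof}

Call $Y\subseteq\F_q^\ell$ \emph{$k$-dispersed} if $|Y\cap F_\Delta|\le q^{D-k}$ whenever $0\le D\le\ell$ and $0\ne\Delta\in R_D$. Every $\alpha$ in such a set has $d_1\ge k$. So Lemma \ref{lattice} gives
\begin{equation}\label{ann}
|U_D(\alpha)|-1\lessapprox q^{D-k}+q^{2D-\ell}.
\end{equation}

\begin{lem}\label{pairs}
Let $Y\subseteq\F_q^\ell$ be $k$-dispersed, with $|Y|\le q^s$. The number of pairs in $Y^2$ with a common annihilator in $R_D$ is $\lessapprox q^{s+2D-2k}+q^{s+3D-\ell-k}$. For $m\le\ell$,
\[
\sum_{\substack{(\alpha,\alpha')\in Y^2\\ m_2\le m}}|\Rel_m(\alpha,\alpha')|\lessapprox q^{2m}\bigl(q^{2s+m-\ell}+q^{3s/2-k}+q^{(5s-\ell-k)/3}\bigr).
\]
\end{lem}

\begin{proof}
For the first claim choose $\alpha$, then the annihilator by \eqref{ann}, and then $\alpha'$. Taking weighted geometric means with the trivial bound $q^{2s}$, we see that this number is also $\lessapprox q^D(q^{3s/2-k}+q^{(5s-\ell-k)/3})$. Now $|\Rel_m|\lessapprox q^{3m-\ell}$ if $m_3\le m$, and $|\Rel_m|\lessapprox q^{2m-D}$ with $D=m_1+m_2$ if $m_2\le m<m_3$. The second claim follows from Lemma \ref{lattice}(3).
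\end{proof}

With $s=r$ and $k=\kappa$ the exponent $3s/2-k$ is slightly positive, and we shall need it to be negative. The next lemma shows that the bound is never nearly attained in this case.

\begin{lem}[Common Denominators]\label{rigid}
Let $Y\subseteq W$ be $\kappa$-dispersed and let $D\le n$. The number of pairs in $Y^2$ with a common annihilator in $R_D$ is $\lessapprox q^{D-\delta n}$.
\end{lem}

\begin{proof}
Put $Q=q^{n/7}$, so that $|W|\lesssim Q^2$. The claim is trivial if $D\ge2r+\delta n$, so assume $q^D\lesssim Q^4$. For $0\ne\Delta\in R_D$ put $K(\Delta)=|Y\cap F_\Delta|$. By the Cauchy--Schwarz inequality, it suffices to prove $\sum K(\Delta)^2\le q^{D-\delta n}$ when all members of $Y$ have the same $d_1$. Suppose that this fails.

Both $K(\Delta)$ and $|U_D(\alpha)|-1$ are $\lesssim q^DQ^{-3}$. Thus $q^D\lesssim Q^2(q^DQ^{-3})^2$, and so $D=4n/7+O(\delta n)$. We obtain
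\begin{equation}\label{tight}
|U_D(\alpha)|\lesssim Q,\quad K(\Delta)\lesssim Q,\quad\sum K(\Delta)\lesssim Q^3,\quad\sum K(\Delta)^2\gtrsim Q^4 .
\end{equation}

\emph{Step 1: intersections are small.} We claim that
\begin{equation}\label{coll}
\sum_{\alpha,\alpha'\in Y}|U_D(\alpha)\cap U_D(\alpha')|^2\lesssim Q^4 .
\end{equation}
Zero intersections contribute at most $|Y|^2$. The term $i=1$ of \eqref{inter} vanishes, since $m_1\le(n+1)/3$. If $m_2\le n-D$, a nonzero intersection has dimension $D+1-D'$, where $D'=m_1+m_2\le D$. By Lemma \ref{pairs} there are $\lesssim q^{2D'}Q^{-4}$ such pairs for each $D'$, which is acceptable.

If $m_2>n-D$, the intersection has size $q^{2D+1-n-m_1}\lesssim Qq^{-m_1}$. A relation $(u,u')\in\Rel_{m_1}$ has $u\ne0$, because $m_1<\kappa$. Choose $u'$ and $\alpha'$, and then count $(u,\alpha)$ by Lemma \ref{divisor} with $Z=W$. This gives $\lesssim q^{2m_1}Q^2$ pairs for each $m_1$, and \eqref{coll} follows.

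\emph{Step 2: many spaces of annihilators nearly lie in one space.} Let $A$ be the set of $\Delta$ with $K(\Delta)\ge\sum K^2/(2\sum K)$. By \eqref{tight}, $K\gtrsim Q$ on $A$ and $\sum_AK\gtrsim Q^3$. So $|A\cap U_D(\alpha)|\gtrsim Q$ for $\gtrsim Q^2$ words $\alpha\in Y$.

For each such $\alpha$, apply Lemma \ref{removal} in $U_{D+1}(\alpha)$, a space of size $\lesssim Q$, to the triples $(\Delta,T\Delta,-(1+T)\Delta)$ with $\Delta\in A\cap U_D(\alpha)$. We find $\gtrsim Q^2$ solutions of
\begin{equation}\label{tri}
\Delta_1+T\Delta_2=(1+T)\Delta_3
\end{equation}
in $A\cap U_D(\alpha)$. By \eqref{coll} and the Cauchy--Schwarz inequality, \eqref{tri} has $\gtrsim Q^4$ distinct solutions in $A$. Hence there are $\gtrsim Q^7$ tuples $(\alpha_i,\Delta_i)_{i\le3}$ with $\alpha_i\in Y$ and $0\ne\Delta_i\in U_D(\alpha_i)$ that satisfy \eqref{tri}.

Each pair $(\alpha_1,\alpha_2)$ occurs in $\lesssim Q^3$ tuples. By \eqref{coll}, if $C$ is large in terms of $p$, the pairs with $|U_D(\alpha_1)\cap U_D(\alpha_2)|>q^{C\delta n}$ account for fewer than half of the tuples. So we may fix a pair whose intersection has size $\lesssim1$ and which occurs in $\gtrsim Q^3$ tuples. Put
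\[
E=D+1,\qquad V=U_E(\alpha_1)+U_E(\alpha_2),\qquad\text{so that }|V|\lesssim Q^2 .
\]
The element $(1+T)\Delta_3\in V\cap U_E(\alpha_3)$ determines $(\Delta_1,\Delta_2)$ up to $\lesssim1$ choices. Therefore $\sum_{\alpha\in Y}|V\cap U_E(\alpha)|\gtrsim Q^3$. It follows that there is $Y'\subseteq Y$ with $|Y'|\gtrsim Q^2$ such that $V\cap U_E(\alpha)$ has codimension $O(\delta n)$ in $U_E(\alpha)$ for every $\alpha\in Y'$.

\emph{Step 3: descent to a lower degree.} The summands $g_iR_{E-d_i}$ of $U_E(\alpha)$ have dimensions $t_1\ge t_2$, independent of $\alpha$. Since $d_1\ge\kappa$, we have $t_1+t_2=n/7+O(\delta n)$. Let $j=\lfloor n/70\rfloor$ if $t_2\ge n/70$, and $j=\lfloor n/14\rfloor$ otherwise. In both cases
\[
\dim U_{E-j}(\alpha)=n/7-j-\min(j,t_2)+O(\delta n)\ge n/20 .
\]
Put $G=\{v\in V:T^jv\in V\}$ and $\gamma=\dim(V+T^jV)-\dim V$. Then $|G|=q^{-\gamma}|V|$.

Both $U_{E-j}(\alpha)$ and $T^jU_{E-j}(\alpha)$ lie in $U_E(\alpha)$. So for $\alpha\in Y'$ the space $G\cap U_{E-j}(\alpha)$ has codimension $O(\delta n)$ in $U_{E-j}(\alpha)$, and in particular it is nonzero. As $Y$ is dispersed, a nonzero polynomial lies in $U_{E-j}(\alpha)$ for $\lesssim Qq^{-j}$ words $\alpha\in Y$. Double counting gives $Q^2|U_{E-j}(\alpha)|\lesssim Q^2q^{-\gamma}\cdot Qq^{-j}$, that is,
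\begin{equation}\label{gam}
\gamma\le\min(j,t_2)+O(\delta n).
\end{equation}

Suppose $t_2\ge n/70$. Then $U_E(\alpha_i)+T^jU_E(\alpha_i)=U_{E+j}(\alpha_i)$. In passing from $E$ to $E+j$, each of these two spaces gains $2j$ dimensions. By \eqref{inter} their intersection gains at most $2j$, because $m_1+E+j<n$. Thus $\gamma\ge2j$, which contradicts \eqref{gam}.

Suppose $t_2<n/70$. Let $V_1$ be the sum of the first summands of $U_E(\alpha_1)$ and $U_E(\alpha_2)$. It has codimension at most $2t_2$ in $V$. If $d$ is the largest degree in $V_1$, then all of $d,d-1,\dots,d-j+1$ occur as degrees in $V_1$, since $t_1\ge j$. Hence $\dim(V_1+T^jV_1)\ge\dim V_1+j$, and $\gamma\ge j-2t_2$. As $j-3t_2\ge n/35-1$, this also contradicts \eqref{gam}.
\end{proof}

\subsection{Analysis on $S(\alpha)$}

Let $x$ be any function on $\M_M$ and let $y$ be a type function on $\M_{n-M}$, both bounded by $1$. Put $h(f)=\sum_{ab=f}x(a)y(b)$ if $T\nmid f$, and $h(f)=0$ otherwise. Define
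\[
S(\alpha)=q^{-n}\sum_{f\in\M_n}h(f)\,\e(\alpha(f-f_0)).
\]

\begin{lem}\label{ms}
Let $0\ne\Delta\in R_D$ with $D\le n$. On $F_\Delta$ we can write $S=S_0+S_1$, where
\[
\sum_{\alpha\in F_\Delta}|S_1(\alpha)|^2\lessapprox q^{\max(D,M)-n},
\]
and where $S_0(\alpha)=0$ unless $\alpha=[b/g]$ for a reduced fraction with $g\mid\Delta$ and $T^2\nmid g$. In that case $|S_0(\alpha)|\lessapprox1/|g|$. If $h$ is supported on polynomials prime to $\Delta$, then $S_0([b/g])=\langle h\rangle\,\e(-bf_0/g)\mu(g)/\phi(g)$ for $g\mid\Delta$.
\end{lem}

\begin{proof}
Put $l=D-\deg\Delta$. The $q^D$ Hayes classes modulo $(l,\Delta)$ cut $\M_n$ into the cosets of $\Delta R_{n-D-1}=F_\Delta^\perp$. The group $\mathcal G$ of invertible classes acts on all classes by multiplication. Let $\bar h(C)=\sum_{f\in C}h(f)$. Write $\bar h=h_0+h_1$, where $h_0$ is the average of $\bar h$ over $\mathcal G$-orbits, and let $S_0,S_1$ be the corresponding parts of $S$.

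On an orbit the $l$ top coefficients vary freely. So the average of $\e(\alpha(f-f_0))$ over an orbit vanishes unless $\alpha$ is orthogonal to all multiples of $\Delta$ in $R_{n-1}$. This means that $\alpha=[b/g]$ with $g\mid\Delta$. The average over the orbit of $f$ is then $\e(-bf_0/g)\mu(g')/\phi(g')$, where $g'=g/\gcd(f,g)$. Now $h$ vanishes on multiples of $T$, and the mean of $|\gcd(f,g)|$ is at most the number of divisors of $g$. The claims about $S_0$ follow.

By Parseval's identity, $\sum|S_1|^2=q^{D-2n}\|h_1\|_2^2$. Write $a=a_1a_2$ and $b=b_1b_2$, where $a_1b_1$ is composed of primes dividing $\Delta$ and $a_2b_2$ is prime to $T\Delta$. There are $\lessapprox1$ choices of $(a_1,b_1)$, so we may fix one. Multiplication by $a_1b_1$ maps $\mathcal G$ onto an orbit, with equal fibres of size at most $|a_1b_1|$. The corresponding part of $h_1$ therefore has squared norm at most
\[
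\frac{|a_1b_1|}{|\mathcal G|}\sum_{\chi\ne1}\Bigl|\sum_{a_2}x(a_1a_2)\chi(a_2)\Bigr|^2\,\Bigl|\sum_{b_2}y(b_1b_2)\chi(b_2)\Bigr|^2 .
\]
By Lemma \ref{char} with modulus $(l,T\Delta)$, the last factor is $\lessapprox q^{n-M}/|b_1|$. Each class contains at most $\max(1,q^{M-D})$ values of $a_2$. So the mean square of the sum over $a_2$, taken over all $\chi$, is at most $\max(1,q^{M-D})q^M/|a_1|$. Hence $\|h_1\|_2^2\lessapprox q^n\max(1,q^{M-D})$.
\end{proof}

We record two consequences. First, whichever annihilator $\Delta$ is used for each $\alpha$,
\begin{equation}\label{S0}
\sum_{\alpha\in W\setminus W_0}|S_0(\alpha)|\lessapprox\sum_{\eta n<d\le3n/5}B(d)q^{-d}+q^{r-3n/5}\lessapprox q^{-\eta n/10}.
\end{equation}
Indeed, since $0\in\I$, a nonzero term has $\alpha=[c/T+\beta]$ with $\beta\in\mathcal B\setminus\mathcal B_0$.

Second, let $h$ be a bounded type function supported on polynomials with no prime factor of degree at most $\eta n$. Taking $M=0$ and $\Delta=Tg$ for each $[c/T+b/g]\in W_0$, we get
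\begin{equation}\label{mainterm}
\langle h\nu\rangle=\mathfrak S\langle h\rangle+O(q^{-n/3}).
\end{equation}

\section{Proof of Theorem \ref{asym} and the Sieve Estimates}

Take $M=0$ and let $y$ be the indicator of the primes. Every $\alpha$ has an annihilator with $D\le(n+1)/2$, and then $|S_1(\alpha)|\lessapprox q^{-n/4}$. If $|\I|\le(1/4-\epsilon)n$, the sum of these bounds over $W$ is negligible. Since $q^{|\I|-n}N=\sum_WS(\alpha)$, the formula of Theorem \ref{asym} follows from \eqref{S0} and \eqref{mainterm}. The bounds for $\mathfrak S$ are proved in Section 4.

We now return to the full range $|\I|\le r$.

\begin{lem}[Type I]\label{typeI}
For $D\le3n/5$, the quantity $q^{-n}\sum_{a\in\M_D}\bigl|\sum_{b\in\M_{n-D}}w(ab)\bigr|$ is negligible.
\end{lem}

\begin{proof}
Only regular $a$ contribute. The inner sum is at most $q^{n-D}|F_a\cap(W\setminus W_0)|$ in absolute value. Each word counted here is $[\beta]$ for some $\beta\in\mathcal B\setminus\mathcal B_0$ whose denominator divides $a$. The total is at most $\sum_{\eta n<d\le D}B(d)q^{-d}$, and Lemma \ref{cover} applies.
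\end{proof}

\begin{lem}[Type II]\label{typeII}
Suppose that
\begin{equation}\label{range}
(1/3+2\eta)n\le M\le(3/7-2\eta)n .
\end{equation}
Let $x$ be any function on $\M_M$ and let $y$ be a type function on $\M_{n-M}$, both bounded by $1$. Then $\langle(x*y)w\rangle$ is negligible.
\end{lem}

\begin{proof}
Choose an interval $J\subseteq[0,n)$ whose complement realizes the excess of $[0,n)$. Suppose that $J$ omits $\sigma$ prescribed positions and $\omega$ free positions. Then $\omega\le\sigma\le r$, the excess of $[0,n)$ is $\sigma-\omega$, and the excess of $J$ is $0$. Put $\ell=|J|=n-\sigma-\omega$ and $r'=r-\sigma$. Both $n-2|\I|$ and $\ell-2|\I\cap J|$ are at least $n-2r\ge M$. We shall use Lemma \ref{short} in one of two ways.

\emph{Case 1: $\omega>2r/3$.} Apply it to $[0,n)$, with $J_0=J$ and $H=5r/6$. This is allowed, since $J$ has at least $n-2r\ge H$ free positions. Here $X\le L+X=|\I|-\omega\le r/3$, so the bound of the lemma is $q^{M+\eta n+7r/6}$.

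\emph{Case 2: $\omega\le2r/3$.} The number $F$ of free positions in $J$ is at least $n-r-\omega\ge5r'/2-O(\delta n)$. Put $H=\min(5r'/6,\lfloor F/3\rfloor)$, so that $H=5r'/6+O(\delta n)$. Among three disjoint subintervals of $J$ with at least $H$ free positions each, one has $L\le r'/3$. Apply the lemma to $J$ with this $J_0$. Its bound is $q^{M+\eta n+7r'/6}$.

\emph{Removing inadmissible factors.} Since $w+\nu\ge0$, we have $|w|\le w+2|\nu|$. By Lemmas \ref{typeI}, \ref{cover} and \ref{short}, the regular $a$ that are not admissible contribute negligibly. So we may assume that $x$ is supported on admissible polynomials. We must bound $\sum_{W\setminus W_0}S(\alpha)$.

\emph{Removing groups with a common denominator.} Start from $Y=W_J$. As long as $|Y\cap F_{\Delta'}|>q^{D'-\kappa+\omega}$ for some nonzero $\Delta'\in R_{D'}$ with $D'\le\ell$, remove this intersection from $Y$. Its preimage in $W$ is $q^\sigma$ times as large. The preimage lies in $F_\Delta$, where $\Delta=T^{\min J}\Delta'\in R_D$ and $D=D'+\sigma+\omega$. When the process ends, $Y$ is $(\kappa-\omega)$-dispersed.

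Now take the preimage of $Y$ in $W$, and remove intersections in the same way until a $\kappa$-dispersed set $W^*$ remains. It is disjoint from $W_0$.

We have partitioned $W\setminus W^*$ into sets $C\subseteq F_\Delta$, $\Delta\in R_D$, with $|C|\ge\max(1,q^{D-\kappa})$. Since $M\le\kappa$, Lemma \ref{ms} gives
\[
\sum_{\alpha\in C}|S_1(\alpha)|\lessapprox|C|^{1/2}q^{(\max(D,\kappa)-n)/2}\le|C|\,q^{(\kappa-n)/2}.
\]
The sum over all $C$ is $\lessapprox q^{r+(\kappa-n)/2}=q^{-\delta n/2}$. By \eqref{S0}, only $W^*$ remains.

\emph{The remaining frequencies.} The Cauchy--Schwarz inequality in $b$ gives
\[
\Bigl|\sum_{\alpha\in W^*}S(\alpha)\Bigr|^2\le q^{-2M}\Gamma,
\]
where $\Gamma$ counts the solutions of $a\circ\alpha=a'\circ\alpha'$ with $a,a'$ admissible and $\alpha,\alpha'\in W^*$. We sort them by the invariants $m_i$ of $(\alpha,\alpha')$.

Pairs with $m_3\le M$ contribute $\lessapprox q^{2r+3M-n}\le q^{2M-\eta n}$. A pair with $m_2\le M<m_3$ has $\lessapprox q^{2M-m_1-m_2}$ relations in $\Rel_M$. By Lemmas \ref{lattice}(3) and \ref{rigid}, such pairs contribute $\lessapprox q^{2M-\delta n}$. It remains to show that the solutions with $m_1\le M<m_2$ number
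\begin{equation}\label{goal}
\lesssim q^{M+\eta n+7r/6},
\end{equation}
since this is $\lesssim q^{2M-\eta n}$ by \eqref{range}.

Write $m=m_1$. In such a solution $(a,a')=g(u,u')$, where $(u,u')$ spans $\Rel_m$. After scaling, $g\in\M_{M-m}$ and $u,u'$ are regular of degree $m$. The pairs with $m>5r/6$ contribute at most $q^{2r+M-5r/6}$, as required. So assume $m\le5r/6$. The height of $(a,a')$ is at most $m$, so in Case 1 the bound \eqref{goal} follows from Lemma \ref{short}.

In Case 2, let $(\bar\alpha,\bar\alpha')\in Y^2$ be the restriction of $(\alpha,\alpha')$ to $J$, with invariants $\bar m_i$. This restriction, together with a regular relation of degree at most $M$, leaves at most $q^\sigma$ choices for $(\alpha,\alpha')$: once $\alpha'$ is chosen, the relation determines $\alpha$. We distinguish three kinds of solutions.
\begin{enumerate}
\item The height of $(a,a')$ is at most $H$. By Lemma \ref{short} there are $\lessapprox q^{\sigma+M+\eta n+7r'/6}$ of these, and $\sigma+7r'/6\le7r/6$.
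\item The height exceeds $H$, and $m<\bar m_2$. Then $(u,u')$, and hence $(a,a')$, is a multiple of the shortest relation of $(\bar\alpha,\bar\alpha')$. So $\bar m_1>H$, and there are $\lessapprox q^{\sigma+2r'+M-H}\lesssim q^{M+7r/6}$ such solutions.
\item We have $m\ge\bar m_2$. Apply Lemma \ref{pairs} to $Y$. For each $m$, the number of these solutions is
\[
\lessapprox q^{M+m}\bigl(q^{\sigma+2r'+m-\ell}+q^{\sigma+3r'/2-\kappa+\omega}+q^{\sigma+(5r'-\ell-\kappa+\omega)/3}\bigr).
\]
Up to $O(\delta n)$, the three exponents in the bracket are
\[
m+\omega-3r/2,\qquad\omega-\sigma/2,\qquad(2\omega-\sigma)/3 .
\]
Since $m\le5r/6$ and $\omega\le\min(\sigma,2r/3)$, each is at most $r/3$. So the number is $\lesssim q^{M+7r/6}$.
\end{enumerate}
This proves \eqref{goal}.
\end{proof}

Let $z=(2/21-4\eta)n$, the length of the range \eqref{range}. Call a monic polynomial \emph{rough} if all its prime factors have degree greater than $z$, and let $\varrho$ be the indicator of this property. A rough $f\in\M_n$ has at most $10$ prime factors. Let $\mathcal E$ be the set of rough $f\in\M_n$ with no divisor whose degree lies in the range \eqref{range}. The next lemma adapts the fundamental theorem of Harman's sieve.

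\begin{lem}\label{sieve}
Let $\vartheta$ be a bounded type function supported in degrees at most $13n/21$, and put $\lambda=1_{\mathcal E}\cdot(\vartheta*1)$. Then $\langle\lambda w\rangle$ is negligible.
\end{lem}

\begin{proof}
Let $\pi_j$ be the indicator of the primes of degree $j$. For a partition $\mathbf k$ with $k_j$ parts equal to $j$, let $\Pi_{\mathbf k}$ be the convolution over $j$ of the functions $\pi_j^{*k_j}/k_j!$. This is a type function with values in $[0,1]$. On squarefree polynomials it is the indicator of the factorization pattern $\mathbf k$. If $\mathbf k$ is split into $\mathbf k'$ and $\mathbf k''$, then $\Pi_{\mathbf k}=c\,\Pi_{\mathbf k'}*\Pi_{\mathbf k''}$ with $0<c\le1$. There are $\lessapprox1$ partitions of integers up to $n$.

On squarefree members of $\M_n$, the function $\varrho\cdot(\vartheta*1)-\lambda$ is a combination, with bounded coefficients, of those $\Pi_{\mathbf k}$ for which all parts exceed $z$ and some subsum lies in \eqref{range}. Lemma \ref{typeII} applies to each of these. Rough polynomials that are not squarefree are negligible by Lemma \ref{cover}. So it suffices to treat $\varrho\cdot(\vartheta*1)=(\varrho\vartheta)*\varrho$.

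Let $\psi$ be the multiplicative function with Euler factor $(1-t)e^t$ at each prime of degree at most $z$, and Euler factor $1$ at the other primes. Then $|\psi|\le1$, and $\psi$ is supported on squarefull polynomials. Comparing Euler factors gives
\[
\varrho=\psi*\Bigl(\sum_{\mathbf k}(-1)^{\sum k_j}\Pi_{\mathbf k}\Bigr)*1,
\]
where all parts of $\mathbf k$ are at most $z$. By Lemma \ref{cover}, we may discard the values of $\psi$ in degrees above $n/42$. We are left with $\lessapprox1$ functions $G*\Pi_{\mathbf k}*1$, where $G$ is a type function supported in one degree $D_0\le9n/14$, and $|G|\lessapprox1$.

If $G*\Pi_{\mathbf k}$ is supported in degree at most $3n/5$, apply Lemma \ref{typeI}. Otherwise add parts of $\mathbf k$ to $D_0$ one at a time, possibly none, until the total is at least $(4/7+2\eta)n$. The total is then at most $(2/3-2\eta)n$. Let $\mathbf k'$ consist of the parts used, and apply Lemma \ref{typeII} with $y=G*\Pi_{\mathbf k'}$ and $x=\Pi_{\mathbf k''}*1$, both of which are $\lessapprox1$.
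\end{proof}

\section{Evaluation of Constants and Proof of Theorem \ref{main}}

\begin{lem}\label{singlow}
We have $\bigl|\frac{q-1}q\mathfrak S-1\bigr|\le0.96$.
\end{lem}

\begin{proof}
We bound $\Sigma=\sum\mu^2(g)/\phi(g)$, taken over the nonzero $b/g\in\mathcal B_0$. List these fractions in order of increasing $d=\deg g$. There are three consecutive free positions, so always $d\ge4$. Put $n_k=\lfloor12k/7\rfloor+1$. By Lemma \ref{cover}, every fraction from the $q^{k-1}$th onwards has $d\ge n_k$. Note that
\[
(n_2,\dots,n_9)=(4,6,7,9,11,13,14,16),\qquad n_{k+7}=n_k+12 .
\]

Let $q\ge3$. The linear primes other than $T$ contribute a factor less than $e$ to $|g|/\phi(g)$, so $|g|/\phi(g)\le e(9/8)^{d/2}$. The resulting bound for $\Sigma$ is largest when $q=3$, and
\[
\Sigma\le e\sum_{k\ge2}3^k\,8^{-n_k/2}\le\frac{0.285\,e}{1-3^7/8^6}<0.79 .
\]

Let $q=2$. Treating $T+1$ and $T^2+T+1$ separately gives $|g|/\phi(g)\le\frac73(8/7)^{d/3}$, that is, $1/\phi(g)\le\frac73\,7^{-d/3}$. If $g$ is regular and squarefree of degree $4$, the digits of $b/g$ have period $5$, $7$ or $15$. The proportion of nonzero digits is then at least $2/5$, $3/7$ or $8/15$ respectively, so $[b/g]\notin W$. Hence
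\[
\Sigma\le\frac73\Bigl(3\cdot7^{-5/3}+\sum_{k\ge3}2^{k-1}7^{-n_k/3}\Bigr)\le\frac73\Bigl(0.118+\frac{0.276}{1-2^7/7^4}\Bigr)<0.96 .\qedhere
\]
\end{proof}

\begin{lem}\label{minorant}
If $\eta$ is small enough, the function $\vartheta$ in Lemma \ref{sieve} can be chosen so that $\lambda=1$ on primes, $\lambda\le0$ on squarefree composite polynomials, and $\langle\lambda\rangle\ge0.4/n$.
\end{lem}

\begin{proof}
Call $21(\deg d)/n$ the \emph{size} of $d$. Let $\vartheta_0(d)$ be $\mu(d)$, $\mu(d)/2$ or $0$, according as the size of $d$ is less than, equal to or greater than $10.5$. Let $\mathcal T$ be the set of products of three distinct primes whose sizes $s,t,t'$ satisfy
\[
2<s<3,\qquad t,t'<5,\qquad t+t'>9 .
\]
Let $\mathcal D$ be the set of rough $d\ne1$ whose size is at most $2$ or lies in $[7,7+42\eta]\cup[9-42\eta,9]$. We take
\[
\vartheta=\vartheta_0-1_{\mathcal T}-2^{10}\,1_{\mathcal D}.
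\]
It is supported in sizes at most $13$, and $\lambda=1$ on primes.

The proportion $\rho_m$ of rough polynomials in $\M_m$ satisfies $m\rho_m\le\sum_{z<j\le m}\rho_{m-j}$, by the identity $\deg=\Lambda*1$. Induction gives $\rho_m\le1/z$ for $m\ge1$. It follows that the rough $f\in\M_n$ with a divisor in $\mathcal D$ have density $O(\eta/n)$. On them $\lambda$ is bounded and nonpositive. Rough polynomials that are not squarefree have negligible density.

Let $f\in\mathcal E$ be squarefree and composite, with no divisor in $\mathcal D$. Its prime factors have sizes $2<x_1\le\dots\le x_k$ with sum $21$, and no subsum lies in $[7,9]\cup[12,14]$. Put $\Theta=(\vartheta_0*1)(f)$. If $k$ is even, pairing $d$ with $f/d$ gives $\Theta=0$. If $x_k>10.5$, then again $\Theta=0$. Two cases remain, both with $k$ odd.

\emph{(a) $9<x_k\le10.5$.} Here $k=3$ or $k=5$. Write $f=Pf'$, with $P$ of size $x_k$. The proper divisors of $f'$ have size less than $10$, and the other divisors of $f$, apart from $P$ and $f'$, have size greater than $11$. So $\Theta=-2$ if $x_k<10.5$, and $\Theta=-1$ if $x_k=10.5$.

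\emph{(b) $x_k<7$.} Here $k\ge5$. Suppose first that $k=5$. Two disjoint pairs cannot both have sum less than $7$, since the total is $21$. If $x_2+x_3<7$, it follows that $x_1+x_4>9$ and $x_2+x_5>9$. Then $x_3<3$, and so $12<x_4+x_5<14$, which is excluded. Thus $x_2+x_3>9$. Then $x_2+x_3+x_4$ exceeds $13.5$, and hence exceeds $14$. We conclude that
\begin{equation}\label{five}
x_2+x_3>9,\qquad x_1+x_5<7,\qquad x_1<3,\qquad x_5<5 .
\end{equation}
So $\Theta=1-5+10=6$. Also $f$ has six divisors in $\mathcal T$, and therefore $\lambda(f)=0$.

If $k\ge6$, then $x_1+x_2<7$, and merging these two entries preserves the conditions on the sizes. So it suffices to exclude six-tuples. For a six-tuple, \eqref{five} applied after merging gives $x_3+x_6<7$, because $x_1+x_2>4$ cannot be the smallest entry. Then $x_1+x_4$, $x_2+x_5$ and $x_3+x_6$ are all less than $7$, which is impossible.

This proves the sign condition. It also shows that
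\[
n\langle\lambda\rangle\ge1-2I_{\rm a}-\frac nz\sum_{d\in\mathcal T}\frac1{|d|}-O(\eta)-o(1),
\]
where, by the prime number theorem, $I_{\rm a}$ is the sum over $k=3,5$ of the integrals $21\int dx_1\cdots dx_{k-1}/(x_1\cdots x_k)$ over the ordered tuples in case (a). We split it into three parts.
\begin{itemize}
\item If $k=3$ and $x_2<7$, integration in $x_2$ gives
\[
\int_9^{10.5}\log\Bigl(\frac7{14-x}\Bigr)\frac{21\,dx}{x(21-x)}\le\log2\cdot\log\frac43<0.2 .
\]
\item If $k=3$ and $x_2>9$, then $x_2+x_3<19$. The region has area at most $1/4$, and $x_1x_2x_3>162$. The contribution is less than $0.033$.
\item If $k=5$, then $x_1+x_2+x_3$ is less than $9$, hence less than $7$, and $3.5<x_4<6$. The volume is at most $2.5/36$, and $x_1\cdots x_5>252$. The contribution is less than $0.006$.
\end{itemize}
The region defining $\mathcal T$, with $t\le t'$, has volume $1/4$, and $stt'\ge40$ on it. So $\sum_{\mathcal T}1/|d|\le1/160+o(1)$, while $n/z=10.5+O(\eta)$. Altogether
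\[
n\langle\lambda\rangle\ge1-0.478-0.066-O(\eta)-o(1).
\]
We fix $\eta$ so that the right side exceeds $0.4$ for large $n$.
\end{proof}

We can now prove Theorem \ref{main}. Take $\lambda$ from Lemma \ref{minorant}. By Lemmas \ref{cover} and \ref{sieve}, and by \eqref{mainterm},
\[
q^{|\I|-n}N\ge\langle\lambda\,q^{|\I|}1_{\mathscr S}\rangle-O(q^{-cn})=\mathfrak S\langle\lambda\rangle+O(q^{-cn}).
\]
By Lemmas \ref{singlow} and \ref{minorant}, for large $n$ this gives
\[
N\ge0.015\,\frac q{q-1}\cdot\frac{q^{n-|\I|}}n .
\]
This settles the case $0\in\I$. If $0\notin\I$, adjoin $0$ to $\I$ and sum the last inequality over the $q-1$ nonzero values of $a_0$. Halving $\delta$ makes room for the extra position, and the theorem follows.

\end{document}
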